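\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf Recognition Theorems for Coxeter Groups and Their Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{example}{\vspace{.2in}{\noindent\bf Example\ }}{\vspace{.2in}}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\maketitle

\section{Introduction}

The isomorphism problem for Coxeter groups asks how much of a Coxeter system
$(W,S)$ can be seen in the group $W$. Mihalik, Ratcliffe, and Tschantz \cite{M-R-T}
found invariants shared by the systems of a finitely generated Coxeter group.
Fioravanti \cite{Fioravanti} has now proved the twist conjecture, which solves the
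problem in view of the reductions in \cite{H-M} and \cite{M-M}.
This work starts from one set of Coxeter generators and describes the others.
It leaves a prior question open: what makes an abstract group a Coxeter group, and
to what do its sets of Coxeter generators correspond?
The classical theorems on reflection groups \cite{Coxeter}, \cite{Vinberg}, \cite{Davis83}
require a proper action on a connected space that is separated by the fixed set of each
reflection. An abstract group comes with no such space.

We answer this question in terms of the group alone. In a finitely generated group,
the centralizer of an involution plays the part of its fixed set. We consider involutions
that interchange two sides of their centralizer, the sides being defined only up to
bounded error. Our Reflection Theorem says that a conjugation invariant family of such
involutions generates a Coxeter group, provided that every \emph{two} of them behave like
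reflections of the plane and a mild finiteness condition holds.
For a group without nontrivial finite normal subgroups, the generating families of this
kind are in bijection with the conjugacy classes of sets of Coxeter generators.
When each centralizer has only two sides, the condition on pairs is automatic apart from
one obvious degeneracy. Consequently, among groups without nontrivial finite normal subgroups,
every virtual Poincar\'e duality group generated by reflections is a Coxeter group, and so is
every hyperbolic group with sphere boundary that is generated by reflections.

The closest earlier results are the rigidity theorems of Charney and Davis \cite{C-D} and of
Caprace and Przytycki \cite{C-P}. The idea of counting the coarse sides of a wall, and the word
\emph{bipolar}, come from \cite{C-P}. Those papers prove that a Coxeter structure is unique
when one is given, and our main task is to prove that one exists.
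Coarse half-spaces are used as in the work of Stallings \cite{Stallings} and Sageev \cite{Sageev}.
An element of the group lies on one side of each wall, but finitely many of these choices may be
incompatible, like the edges of a cyclic triangle in a tournament.
We remove the incompatibilities by minimizing an integer valued energy.
The energy is modeled on the quadratic formula for the number of cyclic triangles in a
tournament \cite{K-S}, and the move that lowers it is modeled on two-point symmetrization \cite{B-T}.
We do not use the twist theorem.

In \S 2, we define roots and orientations in a finitely generated group.
In \S 3, we define reflection systems and prove an inequality for three roots.
In \S 4, we obtain a Coxeter system from a polarized orientation.
In \S 5, we construct the energy.
In \S 6, we prove the Reflection Theorem and the Recognition Theorem.
In \S 7, we prove the Bipolar Reflection Theorem.
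In \S 8, we treat Poincar\'e duality groups and hyperbolic groups.

\section{Preliminaries}

Let $(W,S)$ be a Coxeter system with length function $l$. A conjugate $t$ of an element of $S$
is a {\it reflection} of $(W,S)$. The two {\it $S$-half-spaces} of $t$ are
$\{w: l(tw)>l(w)\}$ and its complement.

\begin{proposition} {\rm (Bourbaki \cite{Bourbaki}, Ch. IV, \S 1, Prop. 6)}\label{bourbaki}
Let $S$ be a set of involutions that generates a group $W$, and let $P_s\subset W$ for $s\in S$.
Suppose that $1\in P_s$, that $P_s\cap sP_s=\emptyset$, and that $sw=ws'$ whenever
$s,s'\in S$, $w\in P_s$, and $ws'\notin P_s$. Then $(W,S)$ is a Coxeter system and
$P_s=\{w:l(sw)>l(w)\}$.
\end{proposition}

From now on $G$ is a finitely generated group. We fix a locally finite Cayley graph of $G$, with
left invariant metric $d$. The {\it boundary} $\partial X$ of $X\subset G$ is the set of
endpoints of the edges that join $X$ to $G-X$. If $t$ is an involution, let $C(t)$ be
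its centralizer and let
$$N_r(t)=\{x\in G: d(x,tx)\leq r\}.$$
As $d(x,tx)$ is the length of $x^{-1}tx$, the following statements hold.
\begin{enumerate}
\item[(a)] $N_r(t)$ is a finite union of cosets $C(t)x$, and $gN_r(t)=N_r(gtg^{-1})$.
\item[(b)] The function $d(x,tx)$ changes by at most 2 along an edge.
\item[(c)] The number of involutions $t$ with $x\in N_r(t)$ is finite and independent of $x$.
\end{enumerate}
A set is {\it $t$-bounded} if it lies in some $N_r(t)$, or equivalently in a bounded
neighborhood of $C(t)$.

\begin{lemma}\label{invariant}
Suppose that $\partial X$ is $t$-bounded, and that $C'$ is a subgroup of $C(t)$ such that
the symmetric difference $cX\triangle X$ is $t$-bounded for each $c\in C'$.
Then $X-N_r(t)$ is $C'$-invariant for all large $r$.
\end{lemma}
\begin{proof}
Choose a nonempty $N_q(t)$ containing $\partial X$. Each component of $G-N_q(t)$ is adjacent to
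$N_q(t)$, and so there are finitely many $C(t)$-orbits of components by (a). Hence the $t$-bounded
components all lie in one $N_r(t)$ with $r\geq q$. Outside $N_q(t)$, the set $cX\triangle X$
is a union of $t$-bounded components. Therefore $cX\triangle X\subset N_r(t)$ for every $c\in C'$.
\end{proof}

A {\it half-space} for an involution $t$ is a set $H\subset G$ such that $tH=G-H$ and
$\partial H$ is $t$-bounded. Two half-spaces for $t$ are {\it equivalent} if their symmetric
difference is $t$-bounded. A {\it root} $\alpha$ consists of an involution $t_\alpha$ and an
equivalence class of half-spaces for $t_\alpha$. These notions do not depend on the Cayley graph.
The group $G$ acts on roots by left translation, with $t_{g\alpha}=gt_\alpha g^{-1}$.
We write $-\alpha=t_\alpha\alpha$.

A {\it root set} of $G$ is a union $\Phi$ of finitely many orbits of roots such that
\begin{enumerate}
\item $C(t_\alpha)$ is finitely generated and has infinite index in $G$ for each $\alpha\in\Phi$,
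\item if $\alpha,\beta\in\Phi$ and $t_\alpha=t_\beta$, then $\beta=\pm\alpha$.
\end{enumerate}
We call the involutions $t_\alpha$ the {\it reflections} of $\Phi$.
Condition (1) implies that $\alpha\neq-\alpha$.

\begin{lemma}\label{reps}
The roots $\alpha$ of a root set have representatives $H_\alpha$ with the following properties.
\begin{enumerate}
\item We have $gH_\alpha=H_{g\alpha}$ for all $g\in G$.
\item There is an $R\geq 1$ such that $\partial H_\alpha\subset N_R(t_\alpha)$ for all $\alpha$.
\item For each $r$ there is a $k(r)$ such that, for all $\alpha$, every point of $H_\alpha$
is within distance $k(r)$ of $H_\alpha-N_r(t_\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ represent $\alpha$, and let $t=t_\alpha$. The stabilizer $C'$ of $\alpha$ has index 2 in $C(t)$
and does not contain $t$. Take $r$ as in Lemma \ref{invariant}, and write $N_r(t)$ as a disjoint union
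of cosets $C(t)x_i$. The union $H_\alpha$ of $H-N_r(t)$ and the cosets $C'x_i$ is a $C'$-invariant
representative of $\alpha$. Doing this for one root in each orbit gives (1) and (2).
The set $H_\alpha$ is not $t$-bounded, since $H_\alpha\cup tH_\alpha=G$.
By (c), there are finitely many orbits of pairs $(\alpha,x)$ with $x\in N_r(t_\alpha)$, and (3) follows.
\end{proof}

Given a root set $\Phi$, we fix $H_\alpha$, $R$, and $k(r)$ as above.
A subset of $G$ is {\it thin} if it is covered by finitely many sets $N_r(t_\alpha)$.
A statement holds for {\it almost all} $x$ if it holds outside a thin set.
Left translates of thin sets are thin. The set $G$ is not thin, because a group is not a finite
union of cosets of subgroups of infinite index \cite{Neumann}. Hence no $H_\alpha$ is thin.

A {\it subsystem} is a set $\Psi\subset\Phi$ that is invariant under
$W_\Psi=\langle t_\alpha:\alpha\in\Psi\rangle$. An {\it orientation} of $\Psi$ is a function
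$\sigma:\Psi\to\{\pm1\}$ with $\sigma(-\alpha)=-\sigma(\alpha)$. We put
$(g\sigma)(\alpha)=\sigma(g^{-1}\alpha)$. Let $\ell(\sigma,\tau)$ be the number of pairs $\pm\alpha$ at which
$\sigma$ and $\tau$ differ. The orientations $\sigma$ and $t_\alpha\sigma$ always differ at $\pm\alpha$. Set
$$S(\sigma)=\{t_\alpha:\alpha\in\Psi\ \hbox{and}\ \ell(\sigma,t_\alpha\sigma)=1\}.$$

For $x\in G$, define an orientation $\sigma_x$ by letting $\sigma_x(\alpha)=1$ when $x\in H_\alpha$.
Then $g\sigma_x=\sigma_{gx}$. By (c), there is a constant $\lambda$ such that
$\ell(\sigma_x,\sigma_y)\leq\lambda\, d(x,y)$. An orientation of $\Psi$ is {\it admissible} if it differs from
$\sigma_1$ at only finitely many roots of $\Psi$. The stabilizer of $\Psi$ in $G$ preserves admissibility.

\begin{lemma}\label{criterion}
Let $\sigma$ be an orientation of a subsystem $\Psi$, and let $S=S(\sigma)$.
\begin{enumerate}
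\item If two orientations in $\langle S\rangle\sigma$ differ at $\alpha$, then
$t_\alpha=wsw^{-1}$ for some $w\in\langle S\rangle$ and $s\in S$.
\item If $S$ generates $W_\Psi$, then $(W_\Psi,S)$ is a Coxeter system whose reflections are those of $\Psi$.
Moreover, $P_\alpha=\{w\in W_\Psi:(w\sigma)(\alpha)=1\}$ is an $S$-half-space of $t_\alpha$, and
the stabilizer of $\sigma$ in $W_\Psi$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in S$, the orientations $w\sigma$ and $ws\sigma$ differ only at the roots of $wsw^{-1}$. This proves (1).
It also shows that Prop. \ref{bourbaki} applies to the sets $P_\alpha$ with $t_\alpha\in S$ and $\sigma(\alpha)=1$.
By (1), applied to $\sigma$ and $t_\alpha\sigma$, every root of $\Psi$ is a translate of one of these roots,
and $P_{w\alpha}=wP_\alpha$. Finally, each $w\neq1$ is separated from 1 by an $S$-half-space.
\end{proof}

\section{Reflection Systems}

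Let $\alpha,\beta$ belong to a root set, with $\beta\neq\pm\alpha$, and let $D=\langle t_\alpha,t_\beta\rangle$.
A {\it model} for $\alpha,\beta$ consists of
\begin{enumerate}
\item a faithful, discrete, isometric action of $D$ on the Euclidean plane $E^2$ in which
$t_\alpha$ and $t_\beta$ are reflections,
\item a $D$-equivariant map $\pi:G\to E^2$, whose image misses the mirrors of $D$, such that
$\alpha$ and $\beta$ are represented by the preimages of half-planes bounded by the mirrors of
$t_\alpha$ and $t_\beta$.
\end{enumerate}
A {\it reflection system} of $G$ is a root set in which every such pair has a model.

\begin{proposition}\label{coxeter}
Let $(W,S)$ be a Coxeter system of finite rank with no finite irreducible factor.
Then the $S$-half-spaces represent a reflection system $\Phi_S$ of $W$. Its models can be chosen so that
the preimages of the half-planes bounded by mirrors are $S$-half-spaces.
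\end{proposition}
\begin{proof}
An edge that leaves an $S$-half-space of $t$ is reversed by $t$, and so the boundary is $t$-bounded.
The group $C(t)$ acts properly and cocompactly on the wall of $t$ in the Davis complex, which is convex
\cite{Davis}. Hence $C(t)$ is finitely generated.

Suppose that $t$ has finitely many conjugates. They generate a finite normal subgroup by Dietzmann's lemma,
and this subgroup lies in a finite visual subgroup. Let $J\subset S$ be the union of the supports of the
positive root vectors of these conjugates in the geometric representation. Then $\langle J\rangle$ is finite.
If $s\in S-J$ did not commute with some $j\in J$, then $s$ would take one of these vectors involving $j$
to one involving $s$. Hence $J$ is a union of components of $S$, contrary to hypothesis.
Thus $C(t)$ has infinite index.

Let $D$ be generated by two distinct reflections. By Dyer \cite{Dyer}, \S 3, the group $D$ has a Coxeter system
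of rank two, with length function $l_D$, whose reflections are the reflections of $(W,S)$ in $D$. Moreover,
each coset of $D$ has a unique shortest element $x$, and $l(twx)>l(wx)$ if and only if $l_D(tw)>l_D(w)$,
for all $w\in D$ and all reflections $t\in D$. Realize this system in $E^2$, choose a point $c$ inside
its fundamental chamber, and set $\pi(wx)=wc$.
\end{proof}

\begin{example}
Let $G$ be the free product of two alternating groups of degree 5. An involution of $G$ has finite
centralizer and freely permutes the branches at one vertex of the Bass-Serre tree, so it has a half-space.
The group $G$ is generated by involutions, but it is perfect and so is not a Coxeter group.
Thus the existence of half-spaces is not enough.
\end{example}

Until the end of \S 5, let $\Phi$ be a reflection system of $G$. We call
$\Psi(\alpha,\beta)=D\{\alpha,\beta\}$ a {\it dihedral subsystem}. In a model, its roots $\delta$ correspond
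bijectively to the open half-planes $h_\delta$ bounded by mirrors. By equivariance, there is an $r$ such that
\begin{equation}\label{error}
H_\delta\,\triangle\,\pi^{-1}(h_\delta)\subset N_r(t_\delta)\quad\hbox{for all}\ \delta\in\Psi(\alpha,\beta).
\end{equation}
The model restricts to a model for any pair in $\Psi(\alpha,\beta)$. Let $v_\delta$ be the inward unit normal
of $h_\delta$. Each chamber of $D$ defines a {\it chamber orientation} of $\Psi(\alpha,\beta)$, equal to 1 on
the half-planes that contain the chamber. If $D$ is infinite, the mirrors are parallel.
If $D$ is finite, we take them to pass through the origin. In that case the preimage of a chamber is not thin,
since finitely many of its translates cover $G$.

Let $\ep(\alpha,\beta)\in\{0,\pm1\}$ be the sign of $v_\alpha\cdot v_\beta$, and let $\ep(\alpha,\pm\alpha)=\pm1$.
For an orientation $\sigma$, consider the inequality
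\begin{equation}\label{polar}
\sigma(\alpha)\,\ep(\alpha,\beta)\,\big(\sigma(\beta)-\sigma(t_\alpha\beta)\big)\geq0.
\end{equation}

\begin{lemma}\label{angle}
Let $\alpha,\beta\in\Phi$.
\begin{enumerate}
\item Inequality {\rm (\ref{polar})} holds for chamber orientations, and for $\sigma_x$ for almost all $x$.
If $\ep(\alpha,\beta)\neq0$, the set of $x$ for which it is strict is not thin.
\item The function $\ep$ does not depend on the models. It is symmetric, $G$-invariant, and odd in each variable.
\item We have $\ep(\alpha,t_\alpha\beta)=-\ep(\alpha,\beta)$, and $\ep(\alpha,\beta)=0$ if and only if
$t_\alpha\beta=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\beta\neq\pm\alpha$. Let $f_\delta$ be the signed distance from the mirror of $t_\delta$,
positive on $h_\delta$. Then
$$f_\beta(p)-f_\beta(t_\alpha p)=2(v_\alpha\cdot v_\beta)f_\alpha(p).$$
This gives (\ref{polar}) for chamber orientations, and hence for almost all $\sigma_x$.
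If $\ep(\alpha,\beta)\neq0$, then $h_\beta\triangle t_\alpha h_\beta$ contains a chamber when $D$ is finite,
and contains some $h_\delta$ when $D$ is infinite. Its preimage is therefore not thin. This proves (1).
Statement (3) is clear in a model. Statements (1) and (3) determine $\ep$ without reference to a model,
and (2) follows.
\end{proof}

Nothing has been assumed about subgroups generated by three reflections. The next lemma is all that we need to
know about them.

\begin{lemma} {\rm (Three Root Lemma)}\label{three}
If $\ep(\alpha,\beta)=\ep(\alpha,\gamma)=1$, then
$$\ep(\beta,\gamma)\geq\ep(\beta,t_\alpha\gamma).$$
\end{lemma}
\begin{proof}
This is clear if $\gamma=\alpha$. Otherwise, take a model for $\alpha,\gamma$ and let
$D=\langle t_\alpha,t_\gamma\rangle$. Put $f(x)=\sigma_x(\beta)$, so that $f(t_\delta x)=\sigma_x(t_\delta\beta)$.

Assume first that $D$ is finite. Outside a $D$-invariant thin set, $\sigma_x(\delta)$ is the sign of
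$\pi(x)\cdot v_\delta$, and $\sigma_x$ satisfies (\ref{polar}) for the pair $(\delta,\beta)$, for every
$\delta\in\Psi(\alpha,\gamma)$. Choose a finite $D$-invariant set $F$ outside this thin set that contains a point of
strict inequality for each $\delta$ with $\ep(\delta,\beta)\neq0$. Let $v=\sum_{x\in F}f(x)\pi(x)$. Then
$$2\,v\cdot v_\delta=\sum_{x\in F}\big(f(x)-f(t_\delta x)\big)\,\pi(x)\cdot v_\delta,$$
and so the sign of $v\cdot v_\delta$ is $\ep(\delta,\beta)$ for every $\delta\in\Psi(\alpha,\gamma)$.
The result follows, since
$$v\cdot v_{t_\alpha\gamma}=v\cdot v_\gamma-2(v_\alpha\cdot v_\gamma)(v\cdot v_\alpha)<v\cdot v_\gamma.$$

Now assume that $D$ is infinite, and let $\delta=-t_\alpha\gamma$. If the lemma fails, then
$\ep(\beta,\gamma)+\ep(\beta,\delta)<0$, and so neither term is positive. After interchanging $\gamma$ and $\delta$
if necessary, there is an affine coordinate $p$ such that
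$$h_\delta=\{p>-1\},\qquad h_\alpha=\{p>0\},\qquad h_\gamma=\{p>1\}.$$
If $\pi(x)$ has coordinate $p>0$, then the images of $t_\delta x$ and $t_\alpha t_\delta x$ have coordinates
$-2-p$ and $2+p$. Apply Lemma \ref{angle} to $(\delta,\beta)$, $(\alpha,\beta)$, and $(\gamma,\beta)$ in turn.
For almost all $x\in H_\alpha$, we obtain
$$f(x)\leq f(t_\delta x)\leq f(t_\alpha t_\delta x)\leq f(t_\gamma t_\alpha t_\delta x)=f(t_\alpha x).$$
The set of $x$ where (\ref{polar}) is strict for $(\alpha,\beta)$ is $t_\alpha$-invariant, and we have shown
that its intersection with $H_\alpha$ is thin. This contradicts Lemma \ref{angle}(1).
\end{proof}

\section{Polarized Orientations}

An orientation of a subsystem $\Psi$ is {\it polarized} if it satisfies (\ref{polar}) for all $\alpha,\beta\in\Psi$.

\begin{lemma}\label{chamber}
An admissible polarized orientation $\sigma$ of a dihedral subsystem $\Psi$ is a chamber orientation in any model.
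\end{lemma}
\begin{proof}
If $\Psi$ is finite, let $v=\sum_{\beta\in\Psi}\sigma(\beta)v_\beta$. For each $\alpha\in\Psi$, we have
$$2\sigma(\alpha)\,v\cdot v_\alpha=\sum_{\beta\in\Psi}\sigma(\alpha)\big(\sigma(\beta)-\sigma(t_\alpha\beta)\big)\,
v_\beta\cdot v_\alpha.$$
No term is negative, and the term $\beta=\alpha$ is positive. Hence $\sigma$ is the orientation of the chamber
containing $v$.

If $\Psi$ is infinite, write its roots as $\pm\delta_i$, for $i\in\Z$, with $h_{\delta_i}=\{p>i\}$.
By (\ref{error}), (c), and admissibility, $\sigma(\delta_i)=1$ for $i\ll0$ and $\sigma(\delta_i)=-1$ for $i\gg0$.
Let $i$ be least with $\sigma(\delta_i)=-1$. If $j>i$, then $t_{\delta_i}\delta_j=-\delta_{2i-j}$, and so
$\sigma(t_{\delta_i}\delta_j)=-1$. Now (\ref{polar}) for $(\delta_i,\delta_j)$ gives $\sigma(\delta_j)=-1$.
\end{proof}

\begin{lemma}\label{bruhat}
Let $\sigma$ and $\tau$ be admissible polarized orientations of a subsystem.
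If $\sigma(\alpha)=\tau(\alpha)$, then $\ell(\sigma,t_\alpha\tau)>\ell(\sigma,\tau)$.
\end{lemma}
\begin{proof}
Let $t=t_\alpha$, $a=(\sigma-t\sigma)/2$, and $b=(\tau-t\tau)/2$. Then $\sigma-\tau=c+a-b$ and
$\sigma-t\tau=c+a+b$, where $tc=c$. The functions $a,b,c$ have finite support, and $c$ is orthogonal
to $a$ and $b$. As $8\ell(\sigma,\tau)=\|\sigma-\tau\|^2$, we have
$$2\ell(\sigma,t\tau)-2\ell(\sigma,\tau)=\sum_\beta a(\beta)b(\beta).$$
No term is negative by (\ref{polar}) and Lemma \ref{angle}(3), and $a(\alpha)b(\alpha)=1$.
\end{proof}

\begin{proposition}\label{polarized}
Let $\sigma$ be an admissible polarized orientation of a subsystem $\Psi$. Then $S(\sigma)$ generates $W_\Psi$,
and so the conclusions of Lemma \ref{criterion}(2) hold. Every admissible polarized orientation of $\Psi$
lies in $W_\Psi\sigma$.
\end{proposition}
\begin{proof}
Let $L(w)=\ell(\sigma,w\sigma)$. We prove that $t_\alpha\in\langle S(\sigma)\rangle$ by induction on $L(t_\alpha)$.
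If $L(t_\alpha)>1$, then $\sigma$ and $t_\alpha\sigma$ differ at some $\beta\neq\pm\alpha$.
By Lemma \ref{chamber}, the restriction of $\sigma$ to $\Psi(\alpha,\beta)$ is the orientation of a chamber $c$.
The reflections $r_1,r_2$ in the sides of $c$ are Coxeter generators of $D=\langle t_\alpha,t_\beta\rangle$.
If $w\in D$ and the mirror of a reflection $r\in D$ does not separate $c$ from $wc$, then $L(rw)>L(w)$ by
Lemma \ref{bruhat}. Thus $L$ is strictly increasing for the Bruhat order of $D$.
At least two mirrors separate $c$ from $t_\alpha c$, so both $r_i$ are below $t_\alpha$ in this order.
By induction, $r_1$ and $r_2$ lie in $\langle S(\sigma)\rangle$, and therefore so does $t_\alpha$.

Given an orbit of admissible polarized orientations, choose $\tau$ in it with $\ell(\sigma,\tau)$ minimal.
If $\tau(\alpha)\neq\sigma(\alpha)$, then $\ell(\sigma,t_\alpha\tau)<\ell(\sigma,\tau)$ by Lemma \ref{bruhat}.
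Hence $\tau=\sigma$.
\end{proof}

\section{Folding and Energy}

If $\Psi\subset\Phi$ and $a$ is a real function with finite support on $\Psi$, set
$$B_\Psi(a)=\sum\ep(\beta,\gamma)a(\beta)a(\gamma),$$
where the sum is over the ordered pairs $\beta,\gamma\in\Psi$ with $\gamma\neq\pm\beta$.

\begin{lemma} {\rm (Folding Lemma)}\label{fold}
Let $\sigma$ be an admissible orientation of a subsystem $\Psi$ that is not polarized. Then there are a reflection $t$
of $\Psi$, an admissible orientation $\sigma'$ of $\Psi$, and functions $a,a',b$ on $\Psi$ such that
$$\sigma=b+a,\quad t\sigma=b-a,\quad \sigma'=b+a',\quad t\sigma'=b-a',$$
the functions $a$ and $a'$ have finite support, and $B_\Psi(a')>B_\Psi(a)$.
\end{lemma}
\begin{proof}
Suppose that (\ref{polar}) fails for $(\alpha,\eta)$. By changing the signs of these roots, we may assume that
$\sigma(\alpha)=1$ and $\ep(\alpha,\eta)=1$. Let $t=t_\alpha$, $a=(\sigma-t\sigma)/2$, and $b=(\sigma+t\sigma)/2$.
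Then $a(\alpha)=1$ and $a(\eta)=-1$. Define
$$a'(\beta)=\ep(\alpha,\beta)\,|a(\beta)|.$$
The function $a'$ is odd and $ta'=-a'$. Where $a(\beta)\neq0$, we have $b(\beta)=0$ and $\ep(\alpha,\beta)\neq0$.
Hence $\sigma'=b+a'$ is an admissible orientation.

We may include the terms with $\gamma=\pm\beta$ in $B_\Psi(a')-B_\Psi(a)$, since they cancel.
Let $A=\{\beta\in\Psi:\ep(\alpha,\beta)=1\}$. The support of $a$ lies in the disjoint union of $A$ and $tA$.
Grouping the four terms that come from each pair $\beta,\gamma\in A$, we find that $B_\Psi(a')-B_\Psi(a)$ equals
$$2\sum_{\beta,\gamma\in A}\big(\ep(\beta,\gamma)-\ep(\beta,t\gamma)\big)
\big(|a(\beta)a(\gamma)|-a(\beta)a(\gamma)\big).$$
No term is negative by the Three Root Lemma, and the term $(\alpha,\eta)$ is positive.
\end{proof}

Thus folding increases the formal sum $B_\Phi(\sigma)$. This sum need not converge. We shall divide it into finite
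blocks and normalize each block separately.

Two roots $\alpha,\beta$ are {\it disjoint} if $u=t_\alpha t_\beta$ has infinite order and $h_\alpha\cap h_\beta=\emptyset$
in a model. When $u$ has infinite order, it acts as a translation directed from the mirror of $t_\beta$ to that of
$t_\alpha$. Moreover, for any $x$, the points $u^nx$ eventually leave each $N_r(t_\alpha)$ and $N_r(t_\beta)$.
Hence $\alpha$ and $\beta$ are disjoint if and only if $u^nx\in H_\alpha-H_\beta$ for all large $n$.
In particular, the relation is $G$-invariant and does not depend on the model.

\begin{lemma}\label{uniform}
There is an $R'\geq R$ such that each pair $\alpha,\beta$ with $\beta\neq\pm\alpha$ satisfies at least one
of the following conditions.
\begin{enumerate}
\item After a change of signs, $\alpha$ and $\beta$ are disjoint and $H_\alpha\cap H_\beta=\emptyset$.
\item The pair has a model in which {\rm (\ref{error})} holds with $r=R'$.
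\end{enumerate}
\end{lemma}
\begin{proof}
As the centralizers are finitely generated, there is a $q$ such that each $N_R(t_\alpha)$ lies in one
component of $N_q(t_\alpha)$. By (c), the pairs for which $N_q(t_\alpha)$ meets $N_q(t_\beta)$ form finitely many
orbits. They satisfy (2) for a common $R'$.

For any other pair, $\partial H_\beta$ lies in a connected set that misses $\partial H_\alpha$, and conversely.
Change signs so that $\partial H_\beta$ misses $H_\alpha$ and $\partial H_\alpha$ misses $H_\beta$.
Then no edge leaves $H_\alpha\cap H_\beta$, and so this set is empty. It follows that $u=t_\alpha t_\beta$ has
infinite order, for otherwise $h_\alpha\cap h_\beta$ would contain a chamber and $H_\alpha\cap H_\beta$ would not be thin.
Now $uH_\alpha\subset t_\alpha H_\beta\subset H_\alpha$, and so $\alpha$ and $\beta$ are disjoint.
\end{proof}

A {\it pencil} is a maximal finite dihedral subsystem.

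\begin{lemma}\label{pencil}
If $\beta\neq\pm\alpha$ and $u=t_\alpha t_\beta$ has finite order, then $\alpha$ and $\beta$ lie in a unique pencil.
\end{lemma}
\begin{proof}
Let $\Psi$ be the set of $\delta\in\Phi$ such that $t_\delta u$ is a reflection of $\Phi$. It contains every finite
dihedral subsystem that contains $\alpha$ and $\beta$. We show that $\Psi$ is itself a finite dihedral subsystem.
If $\delta\in\Psi$, then $t_\delta$ inverts $u$, and $t_\delta u^{-1}$ is also a reflection. Hence $\Psi$ is a subsystem.

Let $\delta\in\Psi$. The roots of $t_\delta$ and $t_\delta u$ have a model as in Lemma \ref{uniform}(2),
in which $u$ is a nontrivial rotation. The set $\pi(\langle u\rangle)$ meets both $h_\delta$ and $h_{-\delta}$.
Therefore the finite set $\langle u\rangle$ either meets $N_{R'}(t_\delta)$ or meets both $H_\delta$ and $H_{-\delta}$.
Only finitely many $\delta$ have this property, and so $\Psi$ is finite.

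By Lemma \ref{angle}, almost every $\sigma_x$ restricts to a polarized orientation of $\Psi$.
By Prop. \ref{polarized}, the reflections of $\Psi$ are those of a Coxeter system, which must be finite.
In its geometric representation, $u$ is the product of the distinct reflections $t_\delta$ and $t_\delta u$.
Hence the image of $u-1$ is a plane containing the root vector of $t_\delta$, for every $\delta\in\Psi$.
Thus the system has rank two.
\end{proof}

A {\it block} is either a pencil or a set $\{\pm\beta,\pm\gamma\}$ with $\beta$ and $\gamma$ disjoint.
Any two roots with distinct reflections lie in exactly one block. Let $\sigma$ be an orientation of $\Phi$.
If $\Pi$ is a pencil, let $m_\Pi$ be the maximum of $B_\Pi$ over all orientations of $\Pi$, and set
$$q_\Pi(\sigma)=m_\Pi-B_\Pi(\sigma).$$
If $\Pi=\{\pm\beta,\pm\gamma\}$ with $\beta$ and $\gamma$ disjoint, then $\ep(\beta,\gamma)=-1$, and we set
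$$q_\Pi(\sigma)=8\big(1+\sigma(\beta)\big)\big(1+\sigma(\gamma)\big)=8+8\sigma(\beta)+8\sigma(\gamma)-B_\Pi(\sigma).$$
In both cases $q_\Pi(\sigma)$ is a nonnegative integer, and $q_\Pi+B_\Pi$ is an affine function of $\sigma$.
The {\it energy} of $\sigma$ is
$$E(\sigma)=\sum_\Pi q_\Pi(\sigma),$$
where the sum is over all blocks. We have $E(g\sigma)=E(\sigma)$ for all $g\in G$.

\begin{lemma}\label{zero}
If $\sigma$ agrees on a block $\Pi$ with a chamber orientation, then $q_\Pi(\sigma)=0$.
\end{lemma}
\begin{proof}
This is clear unless $\Pi$ is a pencil. In that case let $\tau$ maximize $B_\Pi$. If $\tau$ is not polarized,
apply the Folding Lemma to it. As $B_\Pi$ is a $t$-invariant quadratic form, we have
$$B_\Pi(\tau)=B_\Pi(b)+B_\Pi(a)<B_\Pi(b)+B_\Pi(a')=B_\Pi(\tau'),$$
which is impossible. Hence $\tau$ is a chamber orientation by Lemma \ref{chamber}.
The chamber orientations form one $W_\Pi$-orbit, and so they all maximize $B_\Pi$.
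\end{proof}

\begin{lemma}\label{finite}
The energy of $\sigma_1$ is finite.
\end{lemma}
\begin{proof}
Let $k=k(R')$. Only finitely many blocks have two reflections $t$ with $d(1,t)\leq R'+2k$.
We show that $q_\Pi(\sigma_1)=0$ for every other block $\Pi$. This is clear if $\Pi$ comes from a pair as in
Lemma \ref{uniform}(1). Otherwise $\Pi$ lies in a dihedral subsystem with a model as in Lemma \ref{uniform}(2).

Choose $\alpha\in\Pi$ so that $1\in H_\alpha$ and $d(1,t_\delta)>R'+2k$ for all $\delta\in\Pi-\{\pm\alpha\}$.
Choose $y\in H_\alpha-N_{R'}(t_\alpha)$ with $d(1,y)\leq k$. By (b), a geodesic from 1 to $y$ misses $N_{R'}(t_\delta)$
for all $\delta\in\Pi-\{\pm\alpha\}$. Hence $\sigma_1$ and $\sigma_y$ agree on $\Pi$.
By (\ref{error}), they agree on $\Pi$ with the orientation of the chamber containing $\pi(y)$.
Now apply Lemma \ref{zero}.
\end{proof}

\section{The Reflection Theorem}

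\begin{theorem} {\rm (The Reflection Theorem)}\label{main}
Let $\Phi$ be a reflection system of a finitely generated group $G$, let $T$ be its set of reflections,
and let $W=\langle T\rangle$. Then there are a set $S\subset T$ and a subgroup $K$ of $G$ such that
\begin{enumerate}
\item $(W,S)$ is a Coxeter system whose set of reflections is $T$,
\item $G=W\rtimes K$, and $K$ normalizes $S$,
\item the roots of $\Phi$ are represented by the sets $PK$, where $P$ is an $S$-half-space.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{finite}, there is an admissible orientation $\sigma$ of $\Phi$ of least energy, and its energy is finite.
Suppose that $\sigma$ is not polarized, and apply the Folding Lemma. As $q_\Pi+B_\Pi$ is affine, we have
$$q_\Pi(\sigma')+q_\Pi(t\sigma')=q_\Pi(\sigma)+q_\Pi(t\sigma)-2\big(B_\Pi(a')-B_\Pi(a)\big)$$
for each block $\Pi$. The last term vanishes for all but finitely many blocks. Summing over all blocks and using
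the invariance of $E$, we obtain
$$E(\sigma')=E(\sigma)-\big(B_\Phi(a')-B_\Phi(a)\big)<E(\sigma).$$
This contradiction shows that $\sigma$ is polarized.

Let $S=S(\sigma)$, and let $K$ be the stabilizer of $\sigma$ in $G$. Statement (1) follows from
Prop. \ref{polarized}. The group $G$ acts on the admissible polarized orientations, and its normal subgroup $W$
acts simply transitively by the same proposition. This proves (2). Finally,
$$P_\alpha K=\{g:\sigma(g^{-1}\alpha)=1\}\quad\hbox{and}\quad H_\alpha=\{g:\sigma_1(g^{-1}\alpha)=1\}.$$
As $\sigma$ is admissible, $g^{-1}t_\alpha g$ takes finitely many values on the symmetric difference of these sets.
Hence the difference is $t_\alpha$-bounded, which proves (3).
\end{proof}

We say that a reflection system {\it generates} $G$ if its reflections do.

\begin{theorem} {\rm (The Recognition Theorem)}\label{recognition}
Let $G$ be a finitely generated group with no nontrivial finite normal subgroup. Then $G$ is a Coxeter group if and only if
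it is generated by a reflection system. Moreover, $S\mapsto\Phi_S$ induces a bijection from the conjugacy classes of
sets of Coxeter generators of $G$ to the reflection systems that generate $G$.
\end{theorem}
\begin{proof}
A Coxeter system $(G,S)$ has finite rank and no finite irreducible factor, so $\Phi_S$ is defined by Prop. \ref{coxeter}.
The half-spaces of $wSw^{-1}$ are the sets $Pw^{-1}$ with $P$ an $S$-half-space, and $Pw^{-1}$ is equivalent to $P$.
Hence $\Phi_S$ depends only on the conjugacy class of $S$. The map is surjective by Theorem \ref{main}.

Let $\Phi=\Phi_S$. Define $\sigma_S(\alpha)=1$ when the $S$-half-space representing $\alpha$ contains 1.
By equivariance, this half-space differs from $H_\alpha$ only inside $N_r(t_\alpha)$, with $r$ independent of $\alpha$.
Hence $\sigma_S$ is admissible. It restricts to a chamber orientation on each dihedral subsystem by Prop. \ref{coxeter},
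and so it is polarized. Also $S(\sigma_S)=S$, since $\ell(\sigma_S,w\sigma_S)=l(w)$.
If $\Phi_{S'}=\Phi$, then $\sigma_{S'}=w\sigma_S$ for some $w$ by Prop. \ref{polarized}, and so $S'=wSw^{-1}$.
\end{proof}

\section{The Bipolar Reflection Theorem}

An involution $t$ of $G$ is a {\it bipolar reflection} if $C(t)$ is finitely generated and of infinite index, and
$t$ has exactly two roots. The last condition says that, for all large $r$, exactly two components of $G-N_r(t)$
are not $t$-bounded and $t$ interchanges them. A set $T$ of involutions is {\it reduced} if no two distinct elements of $T$
that generate a finite group have commensurable centralizers.

In this section, $T$ is a reduced union of finitely many conjugacy classes of bipolar reflections, and $\Phi$ is the root set
formed by all their roots. Let $\alpha,\beta\in\Phi$ with $\beta\neq\pm\alpha$, let $D=\langle t_\alpha,t_\beta\rangle$, and let
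$\Psi=D\{\alpha,\beta\}$. We restrict all orientations to $\Psi$.

Call $x\in G$ {\it singular} if the ball of radius $R$ about $x$ meets $\partial H_\delta$ and $\partial H_\eta$
for some $\delta,\eta\in\Psi$ with $\eta\neq\pm\delta$. Then $x\in N_{3R}(t_\delta)\cap N_{3R}(t_\eta)$.
Suppose that $x$ is not singular and that $H_\delta$, with $\delta\in\Psi$, separates $x$ from an adjacent vertex $y$.
Both $y$ and $t_\delta x$ lie in the ball, and so
\begin{equation}\label{regular}
\sigma_y=t_\delta\sigma_x\quad\hbox{and}\quad\ell(\sigma_x,\sigma_y)=1.
\end{equation}

\begin{lemma}\label{infinitecase}
If $D$ is infinite, then $\alpha,\beta$ have a model.
\end{lemma}
\begin{proof}
Let $u=t_\beta t_\alpha$ and $t_i=u^it_\alpha$, so that $t_0=t_\alpha$ and $t_1=t_\beta$. The points $u^n$ eventually
leave each $N_r(t_0)$ and $N_r(t_1)$, and consecutive points are a fixed distance apart. After changing signs, we may
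therefore assume that $u^n\in H_\alpha\cap H_\beta$ for all large $n$. The same then holds for $u^nx$, for any fixed $x$.
Put $H_{2n}=u^nH_\alpha$ and $H_{2n+1}=u^nH_\beta$. Then $H_i$ is a half-space for $t_i$, and $t_iH_j=G-H_{2i-j}$.
Each $x$ lies in $H_i$ for $i\ll0$. Applying this to $t_0x$, we see that $x\notin H_i$ for $i\gg0$. Define
$$p(x)=\tfrac12+\#\{i>0:x\in H_i\}-\#\{i\leq0:x\notin H_i\}.$$
Then $p(t_0x)=-p(x)$ and $p(ux)=p(x)+2$, so $p(t_ix)=2i-p(x)$. Also $|p(x)-p(y)|\leq\lambda\,d(x,y)$.
We claim that the boundary of $\{p>0\}$ is $t_0$-bounded.

Let $x$ and $y$ be adjacent with $p(x)>0>p(y)$. Some $H_j$ separates them, and so $x\in N_R(t_j)$.
If $x$ is not singular, then (\ref{regular}) gives $p(x)+p(y)=2j$ and $p(x)-p(y)=1$. Hence $j=0$.
If $x$ is singular, then $x\in N_{3R}(t_k)$ for some $k\neq j$, and $v=t_kt_j=u^{k-j}$ moves $x$ by at most $4R$.
One end of the sequence $(v^nx)_{n\in\Z}$ lies in $H_0$ and the other lies outside $H_0$.
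Therefore some $z=v^nx$ lies in $N_{9R}(t_0)$. Now $2|p(z)|\leq9\lambda R$ and $|p(x)|\leq\lambda$, while
$p(z)-p(x)=2n(k-j)$. Hence $|n|$, and with it $d(x,z)$, is bounded independently of $x$. This proves the claim.

Thus $\{p>0\}$ is a half-space for $t_0$, and it represents $\pm\alpha$ because $t_0$ is bipolar.
In the same way, $\{p>1\}$ represents $\pm\beta$. Therefore $\pi(x)=(p(x),0)$ defines a model.
\end{proof}

\begin{lemma}\label{finitecase}
If $D$ is finite, then $\alpha,\beta$ have a model.
\end{lemma}
\begin{proof}
We use induction on the order $m$ of $t_\alpha t_\beta$. Call a set {\it small} if it is $t$-bounded for each of the
$m$ reflections $t$ of $\Psi$.

We first show that $X=N_r(t)\cap N_r(t')$ is small for distinct reflections $t,t'$ of $\Psi$. If $m$ is prime,
this holds because $t$ and $t'$ generate $D$. Otherwise, let $u$ be a power of $tt'$ of prime order. The
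$\langle u\rangle$-orbits of the points of $X$ have bounded diameter. If $t''$ is a reflection of $\Psi$, then so is $t''u$,
and their roots have a model by induction. In this model $u$ is a nontrivial rotation, and so there is a half-space for
$t''$ such that every $\langle u\rangle$-orbit meets both it and its complement. Hence $X$ is $t''$-bounded.
In particular, the set of singular points is small.

The set $\partial H_\alpha$ is nonempty and $C(t_\alpha)$-invariant. If it is $t_\beta$-bounded, then
$C(t_\alpha)\cap C(t_\beta)$ has finite index in $C(t_\alpha)$. The same holds with $\alpha$ and $\beta$ interchanged.
As $T$ is reduced, we may assume that $\partial H_\alpha$ is not small. Then there is an orientation $\sigma$ of $\Psi$
such that the set $Y_0$ of nonsingular $x\in\partial H_\alpha$ with $\sigma_x=\sigma$ is not small.
By (\ref{regular}), we have $t_\alpha\in S(\sigma)$. Let
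$$D'=\langle S(\sigma)\rangle\quad\hbox{and}\quad Y=\{x\in G:\sigma_x\in D'\sigma\}.$$
The set $Y$ is $D'$-invariant. If $w\in D'$ and $t$ is a reflection of $\Psi$ with $\ell(w\sigma,tw\sigma)=1$, then
$w^{-1}tw\in S(\sigma)$. Hence (\ref{regular}) shows that an edge can leave $Y$ only from a singular point.
Thus $\partial Y$ is small.

Given $r$, the second paragraph provides an $x\in Y_0$ outside $N_{R+2k(r)}(t)$ for all reflections $t\neq t_\alpha$ of $\Psi$.
By Lemma \ref{reps}(3), there is a $y\notin N_r(t_\alpha)$ with $\sigma_y=\sigma_x$. Therefore $Y$ is not $t_\alpha$-bounded.
Now $H_\alpha\triangle Y$ is a half-space for $t_\alpha$ that does not represent $\alpha$. It must represent $-\alpha$,
and so $G-Y$ is $t_\alpha$-bounded.

In particular, $G-Y$ is thin, so $Y$ meets both $H_\delta$ and $H_{-\delta}$ for every $\delta\in\Psi$.
By Lemma \ref{criterion}, we have $D'=D$, and $(D,S(\sigma))$ is a finite Coxeter system. It has rank two, since it is
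generated by two of its reflections. Moreover, $H_\beta\triangle Y$ is now a half-space for $t_\beta$, and as before
$G-Y$ is $t_\beta$-bounded. Realize the system in $E^2$ and choose a point $c$ inside its fundamental chamber.
Set $\pi(x)=wc$ when $\sigma_x=w\sigma$. As $D$ acts freely on $G$, we can extend $\pi$ to an equivariant map
$G\to Dc$. This is a model by Lemma \ref{criterion}(2).
\end{proof}

Lemmas \ref{infinitecase} and \ref{finitecase} show that $\Phi$ is a reflection system. Theorem \ref{main} now gives
a criterion in which no half-spaces have to be chosen.

\begin{theorem} {\rm (The Bipolar Reflection Theorem)}\label{bipolar}
Let $G$ be a finitely generated group, and let $T$ be a reduced union of finitely many conjugacy classes of bipolar
reflections. Then $T$ is the set of reflections of a Coxeter system $(W,S)$, and $G=W\rtimes K$ for a subgroup $K$
that normalizes $S$. In particular, if $T$ generates $G$, then $G$ is a Coxeter group.
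\end{theorem}

\begin{example}
Let $G$ be the product of the infinite dihedral group and the alternating group $A$ of degree 5. The involutions outside
$A$ are bipolar reflections and generate $G$. The largest finite normal subgroup of $G$ is $A$, which is not a Coxeter group,
and so $G$ is not a Coxeter group. Thus $T$ must be assumed reduced.
\end{example}

\section{Duality Groups and Hyperbolic Groups}

A {\it ${\rm PD}^n$ group} is a Poincar\'e duality group of dimension $n$ over $\Z$.
It is not assumed to be finitely presented. Let $G$ be virtually a ${\rm PD}^n$ group, with $n\geq2$, and let $\Gamma$ be an
orientable ${\rm PD}^n$ group that is normal and of finite index in $G$. Let $\omega:G\to\{\pm1\}$ describe the action
of $G$ on $H_n(\Gamma;\Z)$. If $g\in G$ and $M$ is a $\Gamma\langle g\rangle$-module, then the duality isomorphism
$H^k(\Gamma;M)\cong H_{n-k}(\Gamma;M)$ commutes with $g$ up to the factor $\omega(g)$.

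The next lemma is an algebraic form of a familiar consequence of Smith theory.

\begin{lemma}\label{smith}
Let $u\in G$ have prime order $p$, with $\omega(u)=1$. If $u$ centralizes a ${\rm PD}^{n-1}$ subgroup $Z$ of $\Gamma$,
then the centralizer $C$ of $u$ in $\Gamma$ has finite index.
\end{lemma}
\begin{proof}
Let $P=\langle u\rangle$. Let $M$ be a direct sum of copies of $\Z\Gamma$, with $u$ acting by conjugation.
By duality, $H^*(\Gamma;M)$ is concentrated in degree $n$, where it is free abelian with trivial $P$-action.
Hence $H^{n+1}(\Gamma P;M)=H^1(P;H^n(\Gamma;M))=0$.

The nontrivial finite subgroups of $\Gamma P$ have order $p$. By Brown \cite{Brown}, Cor. X.7.4, the $p$-primary
cohomology of $\Gamma P$ in degrees above $n$ is the product of that of their normalizers, taken over conjugacy classes.
The normalizer of $P$ is $C\times P$, and so $H^{n+1}(C\times P;M)=0$. The corresponding sum $F$ of copies of $\Z C$ is
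a direct summand of the $(C\times P)$-module $M$, and $P$ acts trivially on $F$. The periodic resolution for $P$ gives
$$H^k(C\times P;F)\cong H^k(C;F)\oplus\bigoplus_{j\geq1}H^{k-2j}(C;F/pF).$$
Therefore $H^{n-1}(C;-)$ vanishes on all free $\F_pC$-modules.

If $C$ has infinite index, then its cohomological dimension is at most $n-1$ by Strebel \cite{Strebel}.
Then $H^{n-1}(C;-)$ is right exact and vanishes on all $\F_pC$-modules. We may assume that $Z$ is orientable.
Shapiro's lemma gives $H^{n-1}(Z;\F_p)=0$, which is a contradiction.
\end{proof}

\begin{theorem} {\rm (Reflection Theorem for Duality Groups)}
Let $G$ be virtually a ${\rm PD}^n$ group, with $n\geq2$, that has no nontrivial finite normal subgroup. Let $T$ be the set
of involutions whose centralizers are virtually ${\rm PD}^{n-1}$ groups. Then the conclusions of Theorem \ref{bipolar} hold.
If $T$ generates $G$, then $G$ is a Coxeter group and acts properly and cocompactly on a contractible homology $n$-manifold.
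\end{theorem}
\begin{proof}
The group $G$ has finitely many conjugacy classes of involutions by \cite{Brown}, Lemma IX.13.2.
Let $t\in T$. Then $C(t)$ is finitely generated and of infinite index, and $\omega(t)=-1$ by Lemma \ref{smith}.
By Kropholler and Roller \cite{K-R}, a ${\rm PD}^n$ group has exactly two relative ends $\tilde e$ with respect to a
${\rm PD}^{n-1}$ subgroup. For $C(t)$ this says that, up to $t$-bounded differences, there are exactly four subsets of $G$
with $t$-bounded boundary, say $\emptyset$, $X$, $G-X$, and $G$.

Suppose that $t$ preserves the class of $X$. By Lemma \ref{invariant}, we may assume that $X$ is invariant under $t$
and under an orientable ${\rm PD}^{n-1}$ group $Z\subset\Gamma$ of finite index in $C(t)$. The characteristic function $f$ of
$X\cap\Gamma$ is then a function on $Z\backslash\Gamma$, and it differs from each of its right translates at finitely many
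points. These differences define a class in $H^1(\Gamma;\Z[Z\backslash\Gamma])$. The class is nonzero, since $f$ is not
constant outside a finite set. It is fixed by conjugation by $t$, since $tXt\triangle X$ is $t$-bounded.
On the other hand, duality and Shapiro's lemma identify this cohomology group with $H_{n-1}(Z;\Z)\cong\Z$.
As $t$ centralizes $Z$, it acts on the cohomology group by $\omega(t)=-1$, which is a contradiction.
Hence $t$ interchanges the classes of $X$ and $G-X$. We can change $X$ on a $t$-bounded set to make it a half-space,
and so $t$ is a bipolar reflection.

Suppose that distinct $t,t'\in T$ have commensurable centralizers and that $tt'$ has finite order.
Lemma \ref{smith} applies to a power $u$ of $tt'$ of prime order. Hence $u$ has finitely many conjugates, and they generate
a finite normal subgroup, contrary to hypothesis. Thus $T$ is reduced, and Theorem \ref{bipolar} applies.

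Finally, if a Coxeter system has no finite factor and its group is virtually a ${\rm PD}^n$ group, then its Davis complex
is a homology $n$-manifold by \cite{Davis}, Theorem 10.9.2.
\end{proof}

Our last theorem does not assume that the group is virtually torsion-free.

\begin{theorem} {\rm (Reflection Theorem for Hyperbolic Groups)}
Let $G$ be a hyperbolic group with no nontrivial finite normal subgroup, whose Gromov boundary $\Sigma$ is a sphere of
positive dimension. Let $T$ be the set of involutions whose fixed sets disconnect $\Sigma$. Then the conclusions of
Theorem \ref{bipolar} hold. If $T$ generates $G$, then $G$ is a Coxeter group, and hence is linear and residually finite.
\end{theorem}
\begin{proof}
The group $G$ acts faithfully on $\Sigma$ and has finitely many conjugacy classes of involutions.
We use Newman's theorem \cite{Newman} that a periodic homeomorphism of a connected manifold is the identity
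if it fixes a nonempty open set pointwise.

Let $t\in T$ have fixed set $\Lambda$, and let $U$ be a component of $\Sigma-\Lambda$. The map equal to $t$ on $U\cup tU$
and to the identity elsewhere is a nontrivial periodic homeomorphism. Hence $U\cup tU=\Sigma-\Lambda$, and $U$ and $tU$ are
the two components of this set. The group $C=C(t)$ is quasiconvex, and so is finitely generated; see \cite{B-H}, Ch. III.$\Gamma$.
Its limit set is $\Lambda$, since a geodesic ray is $t$-bounded exactly when $t$ fixes its endpoint.
In particular, $C$ has infinite index.

For $x\in G$, choose a nearest point $c\in C$ and a geodesic ray from $c$ that passes within a uniformly bounded distance
of $x$. Let $e(x)$ be its endpoint. The Gromov products at $c$ of $x$ with the points of $C$ are uniformly bounded, by
quasiconvexity. Hence, when $d(x,C)$ is large, $c^{-1}e(x)$ lies in a fixed compact subset of $\Sigma-\Lambda$, and beyond $x$
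the distance from the ray to $C$ is at least $d(x,C)$ minus a constant. If $y$ is equal or adjacent to $x$, then for any choices
the visual distance from $c^{-1}e(x)$ to $c^{-1}e(y)$ tends to zero uniformly as $d(x,C)$ tends to infinity.
Therefore, outside a $t$-bounded set, the condition $e(x)\in U$ is independent of the choices, is constant along edges,
and is reversed by $t$. It defines a root of $t$.

Conversely, let $H$ be a half-space for $t$. Each point of $\Sigma-\Lambda$ has a neighborhood in $G\cup\Sigma$ whose vertices
are either all in $H$ or all outside $H$. The alternative is constant on $U$ and on $tU$. If $d(x,C)$ is large, then $x$ is
on the same side as $e(x)$. Hence $H$ represents the above root or its negative, and $t$ is a bipolar reflection.

Suppose that $t,t'\in T$ have commensurable centralizers and that $tt'$ has finite order. Then $t'$ also has fixed set $\Lambda$,
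so $tt'$ fixes $\Lambda$ pointwise and preserves $U$. The map equal to $tt'$ on $U$ and to the identity elsewhere is trivial
by Newman's theorem. The same holds for $tU$, and so $t=t'$. Thus $T$ is reduced, and Theorem \ref{bipolar} applies.
\end{proof}

\end{document}
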